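\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmFIP}{Theorem FIP}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}_+}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ST}{\mathcal{S}_T(\delta)}

\begin{document}

\title{Visiting times and dynamical compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Huang, Khilko, Kolyada, Peris and Zhang proved that a Furstenberg family makes every dynamical system dynamically compact exactly when it has the finite intersection property. They also proved that multi-sensitivity, sensitive compactness and transitive sensitivity coincide for minimal systems. We reprove both theorems by writing the sets of integers involved as visiting times of one point. For the first theorem this turns an already short argument into a direct one. For the second it removes all use of the structure theory of minimal systems, and it preserves the sensitivity constant. It also shows that transitive sensitivity implies multi-sensitivity in every system.
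\end{abstract}

\maketitle

\section{Introduction}

In this paper a \emph{dynamical system} $(X,T)$ consists of a nonempty compact metric space $(X,d)$ with no isolated points and a continuous surjection $T\colon X\to X$. We write $\Z=\{0,1,2,\dots\}$, and \emph{opene} abbreviates ``open and nonempty''.

A collection $\F$ of subsets of $\Z$ is a (\emph{Furstenberg}) \emph{family} if it is closed under passing to supersets \cite{Akin}. For $x\in X$ and $F\subset\Z$ put
\[
T^Fx=\{T^nx: n\in F\},\qquad
\omega_\F(x)=\bigcap_{F\in\F}\overline{T^Fx}.
\]
Following \cite{HKKZ,HKKPZ}, the system is \emph{dynamically compact with respect to $\F$} if $\omega_\F(x)\ne\varnothing$ for all $x\in X$. The family has the \emph{finite intersection property} (FIP) if any finitely many of its members have a common element. The main theorem of Huang, Khilko, Kolyada, Peris and Zhang \cite[Theorem 3.1]{HKKPZ} connects these notions.

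\begin{thmFIP}
A family $\F$ has FIP if and only if every dynamical system is dynamically compact with respect to $\F$.
\end{thmFIP}

Their paper has a companion theorem \cite[Theorem 4.1]{HKKPZ}, the main result of its section on sensitivity. It concerns the family of times at which opene sets are stretched beyond a given size. For that family FIP is the \emph{multi-sensitivity} of Moothathu \cite{Moothathu}, and dynamical compactness is called \emph{sensitive compactness}. The companion theorem says that for a minimal system these two properties are equivalent to each other and to three more, one of which is \emph{transitive sensitivity}. The last property also appears, under the name \emph{splitting}, in the work of Good, Leek and Mitchell \cite{GLM}.

We give simpler proofs of both theorems. Each time, the given sets of integers are represented as the times at which one point visits certain open sets. The gain is of a different size in the two cases.

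For Theorem FIP the gain is modest, since the original proof is only a few lines long. We keep its compactness argument for sufficiency. For necessity, \cite{HKKPZ} assumes that FIP fails, selects for each time a set which omits that time, and refutes the existence of a limit point. We instead read a common element of the sets directly from a limit point of their indicator sequence. No selection, contradiction or exceptional case remains. Coding sets by indicator sequences is of course classical, see \cite{Furstenberg1981}.

For the companion theorem the gain is substantial. To return from transitive sensitivity to multi-sensitivity, \cite{HKKPZ} uses a lemma on factor maps, the Auslander--Yorke dichotomy, and the theorem of Huang, Kolyada and Zhang \cite{HKZ} that a minimal system which is not multi-sensitive is an almost one-to-one extension of its maximal equicontinuous factor. The proof of that theorem rests in turn on Veech's description of the equicontinuous structure relation \cite{Veech}; see \cite{LiYang} for a later treatment for group actions. We replace this whole chain by one elementary identity (Lemma \ref{visits}). After it, the implication comes down to the fact that finitely many dense open sets intersect. We know of no earlier proof that avoids structure theory.

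Section 2 fixes the notation. Theorem FIP is proved in Section 3, and the companion theorem in Section 4. The proofs rely only on compactness and the Baire category theorem.

\section{Preliminaries}

This section contains only definitions.

\subsection{Sets of times}
Let $(X,T)$ be a dynamical system. For $x\in X$, subsets $U,V,W\subset X$ and $\delta>0$ put
\begin{align*}
n_T(x,V)&=\{n\in\Z: T^nx\in V\},\\
N_T(U,V)&=\{n\in\Z: U\cap T^{-n}V\ne\varnothing\},\\
S_T(W,\delta)&=\{n\in\Z: d(T^na,T^nb)>\delta\text{ for some }a,b\in W\}.
\end{align*}
A point is \emph{transitive} if its orbit is dense. The system is \emph{minimal} if $X$ is the only nonempty closed set $K$ with $TK\subset K$.

\subsection{Forms of sensitivity}
For fixed $\delta>0$, the family $\ST$ consists of the supersets of the sets $S_T(W,\delta)$ with $W$ opene. With the constant $\delta$, the system is
\begin{itemize}
\item \emph{multi-sensitive} if $\ST$ has FIP;
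\item \emph{sensitive compact} if $\omega_{\ST}(x)\ne\varnothing$ for all $x\in X$;
\item \emph{transitively sensitive} if $S_T(W,\delta)$ meets $N_T(U,V)$ for all opene $U,V,W$.
\end{itemize}
When no constant is named, the property is required for some $\delta>0$.

\subsection{Full shifts}
Let $A$ be a finite set with at least two elements. The \emph{full shift} over $A$ is the Cantor space $A^{\Z}$ with the continuous surjection $\sigma$ given by $(\sigma y)_n=y_{n+1}$. For $a\in A$ the cylinder $C[a]=\{y: y_0=a\}$ is open.

\section{Dynamical compactness and the finite intersection property}

\begin{proof}[Proof of Theorem FIP]
\emph{Sufficiency.} If $\F$ has FIP, then so do the closed sets $\overline{T^Fx}$, $F\in\F$. By compactness they have a common point.

\emph{Necessity.} Given $F_1,\dots,F_k\in\F$, consider the point $x$ of the full shift over $\{0,1\}^k$ with
\[
x_n=(\mathbf 1_{F_1}(n),\dots,\mathbf 1_{F_k}(n)),
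\]
and take $z\in\omega_\F(x)$. The neighborhood $C[z_0]$ of $z$ meets each $\sigma^{F_i}x$, so there are $n_i\in F_i$ with $x_{n_1}=\dots=x_{n_k}=z_0$. Comparing the $i$-th entries of $x_{n_1}$ and $x_{n_i}$ gives $n_1\in F_i$ for every $i$.
\end{proof}

\begin{rem}
The time $n=0$ and the case $k=1$ need no separate attention here. In the May 2016 text of \cite{HKKPZ} each needs a small repair. The symbol $x_0$ must be selected by the same rule as the other symbols, and for $k=1$ the alphabet must be enlarged to avoid a one-point system.
\end{rem}

One might hope to simplify further by testing all families on one familiar system, such as a rotation or the shift on two symbols. The next observation, which is not used elsewhere, rules this out: any proof of necessity needs systems of arbitrarily large topological entropy.

\begin{prop}
For each $k\ge2$ there is a family without FIP with respect to which every system of topological entropy less than $\log k$ is dynamically compact.
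\end{prop}

\begin{proof}
Take $y\in\{1,\dots,k\}^{\Z}$ containing every finite word. The sets $F_i=\{n: y_n\ne i\}$, $1\le i\le k$, have no common element. Let $\F$ consist of their supersets.

Suppose that $\omega_\F(x)=\varnothing$ for a point $x$ of a system $(X,T)$. Then the sets $U_i=X\setminus\overline{T^{F_i}x}$ form an open cover $\mathcal U$ of $X$, and $T^nx\in U_i$ forces $y_n=i$. Hence $T^nx$ can lie in $\bigcap_{j=0}^{m-1}T^{-j}U_{i_j}$ only if $i_0\dots i_{m-1}=y_n\dots y_{n+m-1}$. All $k^m$ words of length $m$ occur in $y$, so every subcover of $\bigvee_{j=0}^{m-1}T^{-j}\mathcal U$ has at least $k^m$ members. Thus the entropy is at least $\log k$.
\end{proof}

\section{Sensitive compactness, transitive sensitivity and multi-sensitivity}

We prove the companion theorem with the same constant in all five conditions. Prefixing ``for some $\delta>0$'' to each of them gives \cite[Theorem 4.1]{HKKPZ}.

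\begin{thm}\label{minimal}
For a minimal system $(X,T)$ and a number $\delta>0$, these statements are equivalent:
\begin{enumerate}
\item $(X,T)$ is multi-sensitive with the constant $\delta$.
\item $(X,T)$ is sensitive compact with the constant $\delta$.
\item $\omega_{\ST}(x)=X$ for every $x\in X$.
\item $\omega_{\ST}(x)=X$ for some $x\in X$.
\item $(X,T)$ is transitively sensitive with the constant $\delta$.
\end{enumerate}
\end{thm}

Two lemmas precede the proof. The first is the new ingredient. Like Furstenberg's intersection argument for weakly mixing systems \cite{Furstenberg1967}, it exploits the fact that the powers of $T$ commute. A related use of a transitive point occurs in \cite[Proposition 3.2]{HKZ}.

\begin{lem}\label{visits}
Let $x$ be a transitive point of a system $(X,T)$, let $W$ be opene and let $\delta>0$. Then $S_T(W,\delta)=n_T(x,O_W)$ for the open set
\[
O_W=\bigcup_{r,s\in n_T(x,W)}\{y\in X: d(T^ry,T^sy)>\delta\}.
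\]
\end{lem}

\begin{proof}
The points $T^rx$ with $r\in n_T(x,W)$ are dense in $W$. By continuity of $T^n$, we therefore have $n\in S_T(W,\delta)$ if and only if $d(T^nT^rx,T^nT^sx)>\delta$ for some $r,s\in n_T(x,W)$. As $T^n$ commutes with $T^r$ and $T^s$, this says that $T^nx\in O_W$.
\end{proof}

The second lemma is due to Kolyada, Snoha and Trofimchuk \cite{KST}. We include the short argument to keep the paper self-contained.

\begin{lem}\label{open}
If $(X,T)$ is minimal and $W$ is opene, then $TW$ contains an opene set.
\end{lem}

\begin{proof}
Put $A=X\setminus W$. The open set $X\setminus TA$ lies in $TW$, because $T$ is onto. If it were empty, every point would have a preimage in $A$, so all the compact sets $\bigcap_{i=0}^mT^{-i}A$ would be nonempty. Their intersection would be a nonempty closed set $K\subset A$ with $TK\subset K$, contrary to minimality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{minimal}]
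Write $S(W)=S_T(W,\delta)$ and $\Omega(x)=\omega_{\ST}(x)$. Thus $\Omega(x)$ is the intersection of the sets $\overline{T^{S(W)}x}$ over all opene $W$, and
\begin{equation}\label{full}
\Omega(x)=X\iff n_T(x,V)\cap S(W)\ne\varnothing\ \text{ for all opene }V,W.
\end{equation}
We prove a cycle of five implications. The first four use the same ideas as \cite{HKKPZ}, and the last one takes the place of the structure theory.

$(1)\Rightarrow(2)$. This is the sufficiency part of Theorem FIP.

$(2)\Rightarrow(3)$. Given an opene $W$, take an opene $W'\subset TW$ by Lemma \ref{open}. Then $S(W')+1\subset S(W)$, so
\[
T\Omega(x)\subset T\bigl(\overline{T^{S(W')}x}\bigr)\subset\overline{T^{S(W)}x}.
\]
Hence $T\Omega(x)\subset\Omega(x)$. Since $\Omega(x)$ is closed and nonempty, it equals $X$.

$(3)\Rightarrow(5)$. Given opene $U,V,W$, pick $x\in U$. Then $N_T(U,V)$ contains $n_T(x,V)$, which meets $S(W)$ by \eqref{full}.

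$(5)\Rightarrow(4)$. Condition (5) says that the open set $\bigcup_{n\in S(W)}T^{-n}V$ is dense for all opene $V,W$. By the Baire theorem, some $x$ lies in all of these sets as $V,W$ run through a countable base of opene sets. Since $n_T(x,V)$ and $S(W)$ increase with $V$ and $W$, \eqref{full} gives $\Omega(x)=X$.

$(4)\Rightarrow(1)$. Let $\Omega(x)=X$. Then $x$ is transitive, so $S(W)=n_T(x,O_W)$ for every opene $W$ by Lemma \ref{visits}. By \eqref{full} the open set $O_W$ meets every opene $V$, that is, it is dense. So for any opene $W_1,\dots,W_k$ the set $O_{W_1}\cap\dots\cap O_{W_k}$ is opene and contains some $T^nx$. This $n$ belongs to $S(W_1)\cap\dots\cap S(W_k)$.
\end{proof}

Minimality was used only for $(2)\Rightarrow(3)$. In particular, the steps $(5)\Rightarrow(4)\Rightarrow(1)$ prove the following.

\begin{cor}
Every transitively sensitive system, minimal or not, is multi-sensitive with the same constant, and hence sensitive compact.
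\end{cor}

\end{document}
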